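\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{From colorful Helly theorems to collapsibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the topological colorful Helly theorem of Kalai and Meshulam: a simplicial complex on $N$ points with colorful Helly number $k$ has collapsibility at most $2k^3\ln(2N)$. The dependence on $N$ cannot be removed, and the exponent $3$ cannot be lowered below $2$. For the complex of any monotone property of $r$-uniform hypergraphs the dependence on $N$ disappears: the collapsibility is at most $10rk^3\ln(2rk)$, and the complex is the nerve of a family of convex sets in a dimension that depends only on $r$ and $k$. We use this to determine all the monotone hypergraph properties whose complexes have bounded collapsibility.
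\end{abstract}

\section{Introduction}

Let $X$ be a simplicial complex on a finite ground set $V$. We assume that $\emptyset\in X$, but we allow elements $v\in V$ with $\{v\}\notin X$. If a face $\eta$ of size at most $d$ lies in exactly one maximal face, the deletion of all the faces containing $\eta$ is an \emph{elementary $d$-collapse}. The complex is \emph{$d$-collapsible} if all its faces can be deleted by such steps, and its \emph{collapsibility} $C(X)$ is the least such $d$.

The \emph{Leray number} $L(X)$ is the least $d\geq 0$ such that $\tilde H_i(Y;\mathbb{Q})=0$ for all $i\geq d$ and all induced subcomplexes $Y$ of $X$. The \emph{representability} $\rep(X)$ is the least $d$ for which there are convex sets $K_v\subset\mathbb{R}^d$, $v\in V$, whose intersecting subfamilies correspond exactly to the faces of $X$.

A \emph{non-face} is a subset of $V$ that is not in $X$. The \emph{Helly number} $h(X)$ is the largest size of a minimal non-face. A \emph{transversal} of a sequence of sets $H_1,\ldots,H_j$ is a set $\{v_1,\ldots,v_j\}$ with $v_i\in H_i$ for all $i$. Neither the $H_i$ nor the $v_i$ need be distinct. The \emph{colorful Helly number} $k(X)$ is the least $k\geq 1$ such that every sequence of $k$ non-faces has a transversal that is a non-face. Repeating one minimal non-face shows that $h(X)\leq k(X)$. The full simplex $2^V$ has no non-faces, and we omit this trivial case from the statements below.

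These parameters are related as follows.

\begin{proposition}[Kalai--Meshulam \cite{KM}, Wegner \cite{Weg}]\label{prop:chain}
For every complex $X$,
\[
k(X)-1\leq L(X)\leq C(X)\leq \rep(X).
\]
\end{proposition}

The first inequality is the topological colorful Helly theorem. (Overlapping non-faces are made disjoint by duplicating vertices, as in \cite{AHJ}.)

A complex on the ground set $\binom{[n]}{r}$ is a family of $r$-uniform hypergraphs. We call it \emph{symmetric} if it is invariant under the permutations of $[n]$. For such a complex, a bound on $k(X)$ is a rainbow theorem: from any $k(X)$ hypergraphs outside $X$ one can pick one edge each and obtain a hypergraph outside $X$.

Proposition \ref{prop:chain} has motivated the study of several specific complexes. Aharoni, Holzman and Jiang \cite{AHJ} bounded the collapsibility for hypergraphs with small fractional matching number. Lew \cite{Lew} found the sharp bounds for hypergraphs with small covering number and for pairwise intersecting hypergraphs. Holmsen and Lee \cite{HL} bounded the Leray number for graphs with small matching number. In each case the bound is independent of $n$, and the proof uses the structure of the property at hand.

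We show that the implication from collapsibility to colorful theorems can be reversed. Our first result concerns arbitrary complexes.

\begin{theorem}\label{thm:general}
Let $X$ be a complex on $N$ points with $M$ minimal non-faces, and let $h=h(X)$ and $k=k(X)$. Then
\[
C(X)\leq 2hk\ln(2M)\leq 2k^3\ln(2N).
\]
\end{theorem}

For symmetric complexes of hypergraphs the number of points plays no role.

\begin{theorem}\label{thm:symmetric}
Let $X$ be a symmetric complex on $\binom{[n]}{r}$, and let $h=h(X)$ and $k=k(X)$. Then
\[
C(X)\leq 10rh^2k\ln(2rk)\leq 10rk^3\ln(2rk).
\]
\end{theorem}

\begin{theorem}\label{thm:rep}
There is a function $D(r,k)$ such that every symmetric complex $X$ on $\binom{[n]}{r}$ with $k(X)\leq k$ satisfies $\rep(X)\leq D(r,k)$.
\end{theorem}

So, for monotone hypergraph properties, the colorful Helly number, the Leray number and the collapsibility are polynomially equivalent. Moreover, every rainbow theorem with a bound independent of $n$ follows, with a worse bound, from the colorful Helly theorem for convex sets. Collapsibility and representability do not increase in induced subcomplexes. Hence both theorems also apply to the members of $X$ inside any fixed host hypergraph, which is the setting of \cite{AHJ,HL,Lew}.

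We can also say exactly when these bounds exist. We identify a hypergraph $H$ with its set of edges and write $V(H)$ for their union. A \emph{monotone property} is a non-empty class $\cP$ of finite $r$-uniform hypergraphs that is closed under isomorphism and under deletion of edges. Let
\[
X_n(\cP)=\Big\{F\subset \tbinom{[n]}{r}:\,F\in\cP\Big\}.
\]
An \emph{obstruction} for $\cP$ is an inclusion-minimal hypergraph outside $\cP$.

For $R\subset V(H)$ and $t\geq1$, let $H[R,t]$ be obtained by replacing each edge $A\in H$ by a sunflower with kernel $A\cap R$ and $t$ new petals. That is,
\[
H[R,t]=\{(A\cap R)\cup P_{A,i}:\,A\in H,\ i\in[t]\},
\]
where $|P_{A,i}|=|A\setminus R|$, and the sets $P_{A,i}$ are disjoint from $R$ and from each other. An edge contained in $R$ is left unchanged.

\begin{theorem}\label{thm:class}
Let $\cP$ be a monotone property with at least one obstruction. The following are equivalent:
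\begin{itemize}
\item[(a)] $\rep(X_n(\cP))$ is bounded in $n$.
\item[(b)] $C(X_n(\cP))$ is bounded in $n$.
\item[(c)] $L(X_n(\cP))$ is bounded in $n$.
\item[(d)] $k(X_n(\cP))$ is bounded in $n$.
\item[(e)] The obstructions have a finite maximal number of edges $h$, and $H[R,h]\notin\cP$ for every obstruction $H$ and every $R\subset V(H)$.
\end{itemize}
If the obstructions have bounded size but (e) fails, then all four parameters are $\Omega(n)$.
\end{theorem}

Given a finite list of obstructions, condition (e) is a finite check.

The following examples show the limits of these results:
\begin{itemize}
\item The dependence on $N$ in Theorem \ref{thm:general} is necessary. A flag complex with no induced $4$-cycle has $k(X)\leq 2$. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} constructed orientable pseudomanifolds of this kind in every dimension, and these have unbounded Leray numbers. In particular, Theorem \ref{thm:symmetric} fails without symmetry.

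\item The exponent of $k$ in Theorem \ref{thm:general} cannot be smaller than $2$. In Section \ref{sec:lower} we construct complexes with $N\leq k^2$ and $L(X)\geq k^{2-o(1)}$.

\item Theorem \ref{thm:rep} also fails without symmetry. Tancer \cite{TanRep} showed that $2$-collapsible complexes can have arbitrarily large representability.
\end{itemize}

We do not determine the optimal exponent, which lies between $2$ and $3$, and we do not know whether $\ln N$ is the correct dependence on $N$. For the specific complexes of \cite{AHJ,HL,Lew}, our general bounds are weaker than the ones proved there.

Bounds in the direction of Theorem \ref{thm:general} were known for flag complexes. Dao, Huneke and Schweig \cite{DHS} proved that $L(X)=O(\log N)$ when there is no induced $4$-cycle, and for all flag complexes a bound $O(k\log N)$ can be derived from the count of maximal cliques due to Balas and Yu \cite{BY}. For general complexes, Holmsen \cite{Hol} showed that a colorful Helly theorem implies a fractional Helly theorem. Gaps between the parameters of Proposition \ref{prop:chain} were found by Matou\v{s}ek and Tancer \cite{MT}. Pohoata, Yang and Zhang \cite{PYZ} proved that a set system with comatching number $\tau$ has colorful Helly number at most $\tau+1$, and showed that its nerve need not be $\tau$-Leray. By Theorem \ref{thm:general}, the nerve of $N$ such sets has collapsibility at most $2(\tau+1)^3\ln(2N)$.

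The proofs of Theorems \ref{thm:general} and \ref{thm:symmetric} have two ingredients. One is Tancer's link--deletion lemma \cite{TanStrong}, which is also used in \cite{Lew}. The other is a potential function that counts the sequences of non-faces all of whose transversals extend a given face. Holmsen \cite{Hol} also builds such sequences one non-face at a time. Using their number as a potential is close in spirit to the counting of shattered sets by Alon, Hanneke, Holzman and Moran \cite{AHHM}.

Section \ref{sec:potential} introduces the potential and proves Theorem \ref{thm:general}. Theorem \ref{thm:symmetric} is proved in Section \ref{sec:symmetric}, and Theorem \ref{thm:rep} in Section \ref{sec:rep}. Section \ref{sec:class} contains the proof of Theorem \ref{thm:class} and some applications. The lower bound is given in Section \ref{sec:lower}.

\section{Bounding collapsibility by a potential}\label{sec:potential}

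We write $\sigma+v$ for $\sigma\cup\{v\}$. For a vertex $v$ of a complex $Y$, let $Y\setminus v$ consist of the faces avoiding $v$, and let $\lk(Y,v)$ consist of the faces $\tau$ avoiding $v$ with $\tau+v\in Y$.

\begin{lemma}[Tancer {\cite[Prop. 1.2]{TanStrong}}]\label{lem:tancer}
Let $v$ be a vertex of $Y$ and let $d\geq1$ be an integer. If $C(Y\setminus v)\leq d$ and $C(\lk(Y,v))\leq d-1$, then $C(Y)\leq d$.
\end{lemma}

We will use it in the following form.

\begin{lemma}\label{lem:criterion}
Let $X$ be a complex, let $\Sigma\subset X$ be a family of faces with $\emptyset\in\Sigma$, and let $\psi:\Sigma\to[0,\infty)$. Suppose that for every $\sigma\in\Sigma$ and every minimal non-face $H$ there is some $v\in H\setminus\sigma$ satisfying one of the following:
\begin{itemize}
\item $\sigma+v\notin X$,
\item $\sigma+v\in\Sigma$ and $\psi(\sigma+v)\leq\psi(\sigma)-1$.
\end{itemize}
Then $C(X)\leq\psi(\emptyset)$.
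\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$ and $W\subset V\setminus\sigma$, let
\[
X(\sigma,W)=\{\tau\subset W:\,\sigma\cup\tau\in X\}.
\]
We show by induction on $|W|$ that $C(X(\sigma,W))\leq\lfloor\psi(\sigma)\rfloor$. The lemma is the case $\sigma=\emptyset$, $W=V$.

If $\sigma\cup W\in X$, then $X(\sigma,W)$ is a simplex, so it is $0$-collapsible. This includes the case $W=\emptyset$. Otherwise $\sigma\cup W$ contains a minimal non-face $H$. Let $v\in H\setminus\sigma\subset W$ be given by the hypothesis, and put $Y=X(\sigma,W)$ and $W'=W\setminus\{v\}$.

If $\sigma+v\notin X$, then $Y=X(\sigma,W')$, and the induction hypothesis applies. In the remaining case $v$ is a vertex of $Y$, we have $\psi(\sigma)\geq1$, and
\[
Y\setminus v=X(\sigma,W'),\qquad \lk(Y,v)=X(\sigma+v,W').
\]
By induction, these complexes have collapsibility at most $\lfloor\psi(\sigma)\rfloor$ and $\lfloor\psi(\sigma)\rfloor-1$ respectively. Lemma \ref{lem:tancer} completes the proof.
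\end{proof}

\begin{definition}
Let $\sigma\subset V$ and $j\geq0$. A sequence $(H_1,\ldots,H_j)$ of minimal non-faces of $X$ is \emph{$\sigma$-admissible} if $\sigma\cup T\in X$ for every transversal $T$ of the sequence. Its \emph{weight} is $2^j$. We denote by $\Phi_X(\sigma)$ the total weight of the $\sigma$-admissible sequences.
\end{definition}

The empty sequence is $\sigma$-admissible exactly when $\sigma\in X$. Hence $\Phi_X(\sigma)\geq1$ for every face $\sigma$.

\begin{lemma}\label{lem:potential}
Let $X$ be a complex with $M\geq1$ minimal non-faces, and suppose that $h(X)\leq h$ and $k(X)\leq k$. Then:
\begin{itemize}
\item[(i)] $\Phi_X(\sigma)\leq(2M)^k$ for all $\sigma\subset V$.
\item[(ii)] For every face $\sigma$ and every minimal non-face $H$ there is some $v\in H\setminus\sigma$ such that
\[
\Phi_X(\sigma+v)\leq\Big(1-\frac1{2h}\Big)\Phi_X(\sigma).
\]
\end{itemize}
\end{lemma}

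\begin{proof}
A sequence of $k$ or more non-faces has a transversal that is a non-face, so it is not admissible. Therefore $\Phi_X(\sigma)\leq\sum_{j=0}^{k-1}(2M)^j\leq(2M)^k$, which proves (i).

For (ii), let $\mathcal{A}$ be the set of sequences that are $(\sigma+v)$-admissible for all $v\in H$ simultaneously, and let $w$ be its total weight. If $(H_1,\ldots,H_j)\in\mathcal{A}$, then $(H_1,\ldots,H_j,H)$ is $\sigma$-admissible. Appending $H$ is injective and doubles the weight. Hence $2w\leq\Phi_X(\sigma)$.

Every $(\sigma+v)$-admissible sequence is $\sigma$-admissible. Thus $\Phi_X(\sigma)-\Phi_X(\sigma+v)$ is the weight of the $\sigma$-admissible sequences that are not $(\sigma+v)$-admissible. Each $\sigma$-admissible sequence outside $\mathcal{A}$ is counted in this way for at least one $v\in H$, so
\[
\sum_{v\in H}\big(\Phi_X(\sigma)-\Phi_X(\sigma+v)\big)\geq\Phi_X(\sigma)-w\geq\tfrac12\Phi_X(\sigma).
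\]
Since $|H|\leq h$, some term is at least $\Phi_X(\sigma)/(2h)$. This is positive, so the corresponding $v$ is not in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\Sigma=X$ and $\psi(\sigma)=2h\ln\Phi_X(\sigma)$, which is non-negative. Given a face $\sigma$ and a minimal non-face $H$, take $v$ as in Lemma \ref{lem:potential}(ii). If $\sigma+v\in X$, then
\[
\psi(\sigma+v)\leq\psi(\sigma)+2h\ln\Big(1-\frac1{2h}\Big)\leq\psi(\sigma)-1.
\]
By Lemmas \ref{lem:criterion} and \ref{lem:potential}(i), $C(X)\leq\psi(\emptyset)\leq2hk\ln(2M)$. The second inequality follows from $M\leq N^h$ and $h\leq k$.
\end{proof}

\section{Symmetric complexes of hypergraphs}\label{sec:symmetric}

The argument above only visits faces of small size. In a symmetric complex, such a face can be moved, together with a minimal non-face, into a fixed set of few vertices. This allows us to compute the potential there.

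\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
Let
\[
m=(2rk)^4,\qquad d=2rh^2k\ln(2m).
\]
Since $\ln(2m)\leq5\ln(2rk)$, it is enough to show that $C(X)\leq d$. If $n\leq m$, then $X$ has at most $m^{rh}$ minimal non-faces, and this follows from Theorem \ref{thm:general}. So, assume that $n>m$.

Put $x=rk$. We have $\ln(2m)=\ln32+4\ln x\leq4x$ and $h\leq k$. Therefore
\begin{equation}\label{eq:room}
r(d+h)\leq 2x^3\cdot4x+x\leq16x^4=m.
\end{equation}

Let $X'$ be the subcomplex of $X$ induced on $\binom{[m]}{r}$. Its minimal non-faces are the minimal non-faces of $X$ that lie in $\binom{[m]}r$. There is at least one, by symmetry and since $rh\leq m$, and there are at most $m^{rh}$. Also, $h(X')\leq h$ and $k(X')\leq k$.

For a face $\sigma\in X$ with $|V(\sigma)|\leq m$, choose an isomorphic copy $\sigma'\in X'$ and define
\[
\psi(\sigma)=2h\ln\Phi_{X'}(\sigma').
\]
Any two copies differ by a permutation of $[m]$, and this permutation is an automorphism of $X'$. Hence $\psi$ is well defined, and it is constant on isomorphism classes. Let
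\[
\Sigma=\{\sigma\in X:\,|V(\sigma)|\leq m,\ |\sigma|+\psi(\sigma)\leq d\}.
\]
By Lemma \ref{lem:potential}(i), $\psi(\emptyset)\leq2hk\ln(2m^{rh})\leq d$, so $\emptyset\in\Sigma$.

Let $\sigma\in\Sigma$ and let $H$ be a minimal non-face of $X$. The hypergraph $\sigma\cup H$ has at most $d+h$ edges, so by \eqref{eq:room} it has at most $m$ vertices. After applying a permutation of $[n]$, we may assume that $\sigma\cup H\subset\binom{[m]}r$. By Lemma \ref{lem:potential}(ii), applied to $X'$, there is an edge $A\in H\setminus\sigma$ such that either $\sigma+A\notin X$, or $\sigma+A\in X'$ and $\psi(\sigma+A)\leq\psi(\sigma)-1$. In the second case
\[
|\sigma+A|+\psi(\sigma+A)\leq|\sigma|+\psi(\sigma)\leq d,
\]
so $\sigma+A\in\Sigma$. Thus Lemma \ref{lem:criterion} applies, and $C(X)\leq\psi(\emptyset)\leq d$.
\end{proof}

Together with Proposition \ref{prop:chain}, this shows that the Leray number of a hypergraph property controls its collapsibility.

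\begin{corollary}
If $X$ is a symmetric complex on $\binom{[n]}r$ and $\ell=L(X)+1$, then $C(X)\leq10r\ell^3\ln(2r\ell)$.
\end{corollary}

\section{Representability of symmetric complexes}\label{sec:rep}

We first show that each maximal face is described by boundedly many vertices. We then map these descriptions to points by listing monomials. The use of such a lifting is suggested by the representation of nerves by faces of neighborly polytopes in \cite{MT}.

We need the following standard fact on subgroups of small index.

\begin{lemma}[see {\cite[Theorem 5.2B]{DM}}]\label{lem:index}
Let $n\geq10$ and $1\leq s+1\leq n/4$. If a subgroup $G$ of $S_n$ has index less than $\binom{n}{s+1}$, then there is a set $U\subset[n]$ of size at most $s$ such that $G$ contains all the even permutations fixing $U$ pointwise.
\end{lemma}

For a sequence $c=(c_1,\ldots,c_s)\in[n]^s$ and a family $\cS\subset2^{[s]}$, let
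\[
F(c,\cS)=\Big\{A\in\tbinom{[n]}r:\,\{j:\,c_j\in A\}\in\cS\Big\}.
\]

\begin{lemma}\label{lem:junta}
For all $r$ and $k$ there are $s$ and $n_0$ with the following property. If $n\geq n_0$ and $X$ is a symmetric complex on $\binom{[n]}r$ with $k(X)\leq k$, then every maximal face of $X$ is of the form $F(c,\cS)$ with $c\in[n]^s$ and $\cS\subset2^{[s]}$.
\end{lemma}

\begin{proof}
Let $d=\lfloor10rk^3\ln(2rk)\rfloor$ and $s=2rd$. Choose $n_0\geq\max\{10,\,4(s+1),\,s+r+2\}$ so that $\binom n{s+1}>n^s$ for all $n\geq n_0$.

By Theorem \ref{thm:symmetric}, $X$ is $d$-collapsible. Fix a sequence of elementary $d$-collapses that deletes all its faces. A maximal face of $X$ is deleted at some step, and at that step it is the unique maximal face containing the chosen face $\eta$. Different steps use different faces $\eta$. Hence $X$ has at most $\big(\binom nr+1\big)^d\leq n^s$ maximal faces.

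Let $F$ be a maximal face. Its orbit under $S_n$ consists of maximal faces, so its stabilizer has index at most $n^s$. By Lemma \ref{lem:index}, there is a set $U=\{c_1,\ldots,c_s\}$, enlarged if necessary to have size $s$, such that $F$ is preserved by all the even permutations fixing $U$ pointwise. Since $n-s\geq r+2$, any two $r$-sets with the same intersection with $U$ are related by such a permutation. So, whether $A\in F$ depends only on $A\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Every complex on $N$ points has representability at most $N$. Indeed, let $K_v$ be the convex hull of the indicator vectors of the faces containing $v$. A common point of the sets $K_v$, $v\in\tau$, has all its $\tau$-coordinates equal to $1$, so it is a convex combination of indicator vectors of faces containing $\tau$. We may therefore assume that $n\geq n_0$, where $s$ and $n_0$ are given by Lemma \ref{lem:junta}.

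Let $\Omega$ be the set of pairs $(c,\cS)$, with $c\in[n]^s$ and $\cS\subset2^{[s]}$, such that $F(c,\cS)\in X$. Let $D=2^{2^s}(2rk+1)^s$, and index the coordinates of $\mathbb{R}^D$ by the pairs $(\mathcal{T},\alpha)$, where $\mathcal{T}\subset2^{[s]}$ and $\alpha\in\{0,\ldots,2rk\}^s$. Define $p:\Omega\to\mathbb{R}^D$ by
\[
p(c,\cS)_{\mathcal{T},\alpha}=
\begin{cases}
c_1^{\alpha_1}\cdots c_s^{\alpha_s}&\text{if }\mathcal{T}=\cS,\\
0&\text{otherwise.}
\end{cases}
\]
For $A\in\binom{[n]}r$, let
\[
K_A=\conv\{p(\omega):\,\omega\in\Omega,\ A\in F(\omega)\}.
\]
By Lemma \ref{lem:junta}, every face $\sigma$ is contained in $F(\omega)$ for some $\omega\in\Omega$, and then $p(\omega)\in K_A$ for all $A\in\sigma$. It remains to prove the following.

\begin{claim}
If $H$ is a minimal non-face, then $\bigcap_{A\in H}K_A=\emptyset$.
\end{claim}

Suppose that $x$ is a common point. For each $A\in H$ there is a probability distribution $\mu_A$ on $\{\omega\in\Omega:\,A\in F(\omega)\}$ under which $p$ has mean $x$. Let $U=V(H)$, so that $|U|\leq rk$. For $c\in[n]^s$, let
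\[
\pi(c)=\{(j,u)\in[s]\times U:\,c_j=u\}.
\]
Among all the pairs in the union of the supports of the $\mu_A$, choose $(c^*,\cS^*)$ with $|\pi(c^*)|$ minimal. Consider the polynomial
\[
Q(y_1,\ldots,y_s)=\prod_{(j,u)\in([s]\times U)\setminus\pi(c^*)}(y_j-u)^2 .
\]
It is non-negative, and $Q(c)>0$ if and only if $\pi(c)\subset\pi(c^*)$.

Let $g(c,\cS)$ be equal to $Q(c)$ if $\cS=\cS^*$, and to $0$ otherwise. Since $Q$ has degree at most $2rk$ in each variable, $g$ is a linear combination of the coordinates of $p$. Hence $g$ has the same mean under all the distributions $\mu_A$. This mean is positive, because $g\geq0$ and $g(c^*,\cS^*)>0$.

Now let $A\in H$. The support of $\mu_A$ contains a pair $(c,\cS^*)$ with $\pi(c)\subset\pi(c^*)$, and by minimality $\pi(c)=\pi(c^*)$. Since $A\subset U$, we obtain $\{j:\,c_j\in A\}=\{j:\,c^*_j\in A\}$. As $A\in F(c,\cS^*)$, it follows that $A\in F(c^*,\cS^*)$. This holds for all $A\in H$, so $H$ is contained in the face $F(c^*,\cS^*)$, a contradiction.

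This proves the claim. The theorem follows with $D(r,k)=\max\{D,n_0^r\}$.
\end{proof}

\section{Properties with bounded collapsibility}\label{sec:class}

We will use the sunflower lemma in a form that allows repetitions.

\begin{lemma}[Erd\H{o}s--Rado \cite{ER}]\label{lem:sunflower}
For all $q$ and $m$ there is an $m'$ such that any sequence of $m'$ sets of size at most $q$ has $m$ terms whose pairwise intersections are all equal.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Write $X_n=X_n(\cP)$. Its minimal non-faces are the obstructions contained in $\binom{[n]}r$. Proposition \ref{prop:chain} gives (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d), and Theorem \ref{thm:rep} gives (d)$\Rightarrow$(a). We show that (d) and (e) are equivalent.

If the obstructions have unbounded size, then $k(X_n)\geq h(X_n)$ is unbounded, and both conditions fail. So, assume that the maximal number of edges in an obstruction is $h<\infty$. There are then finitely many obstructions up to isomorphism, each on at most $q=rh$ vertices.

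Suppose first that $H[R,h]\in\cP$ for some obstruction $H$ and some $R\subset V(H)$. Then $R\neq V(H)$. For every $t$, any $h$ or fewer edges of $H[R,t]$ form a hypergraph isomorphic to a subhypergraph of $H[R,h]$. Hence $H[R,t]$ contains no obstruction, so $H[R,t]\in\cP$. For $n\geq|V(H)|$, let
\[
t=\left\lfloor\frac{n-|R|}{|V(H)|-|R|}\right\rfloor,
\]
and place in $[n]$ a sequence of $t$ copies of $H$ that agree on $R$ and are otherwise vertex-disjoint. Every transversal of this sequence is isomorphic to a subhypergraph of $H[R,t]$, so it is a face. Thus $k(X_n)>t$. This proves (d)$\Rightarrow$(e) and, by Proposition \ref{prop:chain}, the last assertion of the theorem.

Now assume (e), and consider a sequence of non-faces of $X_n$ that is sufficiently long in terms of $\cP$. We may replace each non-face by an obstruction inside it. Many of these are copies $\varphi_i(H)$ of the same obstruction $H$, where the maps $\varphi_i:V(H)\to[n]$ are injective. Apply Lemma \ref{lem:sunflower} to the sets $\{(x,\varphi_i(x)):\,x\in V(H)\}$. We obtain $q^2h^2$ indices $i$ and a set $R\subset V(H)$ such that:
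\begin{itemize}
\item the maps $\varphi_i$ agree on $R$,
\item for each $x\notin R$, the vertices $\varphi_i(x)$ are distinct.
\end{itemize}
Let $B_i=\varphi_i(V(H)\setminus R)$. These sets avoid the common image of $R$. Each vertex lies in at most $q$ of them, so each $B_i$ meets at most $q^2$ of them, itself included. Hence we can greedily select $h^2$ indices for which the sets $B_i$ are pairwise disjoint.

Assign $h$ of the selected indices to each edge $A\in H$, using each index at most once. If $i$ is assigned to $A$, pick the edge $\varphi_i(A)$ from the $i$-th non-face. The picked edges form a copy of $H[R,h]$, which is not in $\cP$. Picking arbitrary edges from the other non-faces gives a transversal that is a non-face. The required length does not depend on $n$, so (d) holds.
\end{proof}

For a single forbidden hypergraph we obtain:

\begin{corollary}
Let $H$ be a non-empty $r$-uniform hypergraph, and let $\cP$ be the property of containing no copy of $H$. If $H$ is a matching, then $X_n(\cP)$ has bounded representability, and hence bounded collapsibility. Otherwise $L(X_n(\cP))=\Omega(n)$.
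\end{corollary}

\begin{proof}
The only obstruction is $H$. If $H$ is a matching, then keeping one petal for each edge gives a copy of $H$ in $H[R,h]$. Otherwise $H[\emptyset,h]$ is a matching, so it contains no copy of $H$.
\end{proof}

A matching with two edges corresponds to the pairwise intersecting hypergraphs of \cite{Lew}. The other property in \cite{Lew}, having covering number at most $p$, also satisfies (e). Indeed, its obstructions have at most $\binom{r+p}r$ edges by Bollob\'as's theorem \cite{Bol}, and they have more than $p$ edges. So, a cover of $H[R,h]$ of size at most $p<h$ would have to meet every kernel $A\cap R$, and would cover $H$.

Theorem \ref{thm:class} also applies to complexes that are out of reach of the criterion in \cite[Theorem 1.3]{Lew}. That criterion bounds $C(X)$ by the largest $d$ for which there are points $v_1,\ldots,v_d$ and maximal faces $\sigma_1,\ldots,\sigma_{d+1}$ with $v_i\notin\sigma_i$, and $v_i\in\sigma_j$ for $i<j$. Let $\cP$ consist of the subgraphs of vertex-disjoint unions of a star and an edge. Its obstructions are the triangle, the path with three edges, the matching with three edges, and the disjoint union of two paths with two edges each, so $h=4$. Let $H$ be one of them, and let $R\subsetneq V(H)$.
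\begin{itemize}
\item If $R$ misses an edge of $H$, then $H[R,4]$ contains three disjoint edges.
\item If two vertices of $R$ have neighbors outside $R$, then $H[R,4]$ contains two disjoint paths with two edges each.
\item Otherwise, all the vertices outside $R$ are leaves attached to the same vertex, and $H[R,4]$ contains $H$.
\end{itemize}
So (e) holds, and the collapsibility is bounded. On the other hand, let $n\geq5$, and for $i\in[n-2]$ let $v_i$ be the edge $\{i,n\}$. Let $\sigma_i$ consist of the edge $\{i,n-1\}$ and the star with center $n$ on the remaining vertices, and let $\sigma_{n-1}$ be the spanning star with center $n$. These are maximal faces, and they show that the criterion cannot give a bound smaller than $n-2$.

\section{A nearly quadratic lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For infinitely many $k$ there is a complex $X$ on at most $k^2$ points with $k(X)=k$ and
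\[
L(X)\geq k^2\,2^{-3\sqrt{\log_2k}-1}.
\]
\end{theorem}

The non-faces of our complexes are the satisfying assignments of the AND--OR trees of query complexity. To find their homotopy type we use substitution of complexes, which was studied by Ayzenberg \cite{Ayz}. We include a proof of the fact that we need.

Let $v$ be a vertex of a complex $X$, and let $Z$ be a complex on a non-empty set $W$ disjoint from $V$. Substituting $Z$ for $v$ gives the complex
\[
X'=\big((X\setminus v)*Z\big)\cup\big(\lk(X,v)*2^W\big),
\]
where $*$ denotes the join. In other words, a subset of $W$ plays the role of $v$ exactly when it is a non-face of $Z$.

\begin{lemma}[Ayzenberg \cite{Ayz}]\label{lem:subst}
The complex $X'$ is homotopy equivalent to $X*Z$.
\end{lemma}

\begin{proof}
The two parts of $X'$ intersect in $\lk(X,v)*Z$. The simplex $2^W$ and the cone $v*Z$ are contractible complexes containing $Z$, so they are homotopy equivalent relative to $Z$. Hence, replacing $2^W$ by $v*Z$ in the formula for $X'$ does not change the homotopy type. The resulting complex is $X*Z$.
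\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $t\geq2$. Let $Y_0=\{\emptyset\}$, on a ground set $V_0$ with one element. Given $Y_j$ on $V_j$, let $V_{j+1}=[t]\times[t]\times V_j$. For $\sigma\subset V_{j+1}$, write $\sigma_{a,b}=\{u:\,(a,b,u)\in\sigma\}$. Declare $\sigma$ to be a non-face of $Y_{j+1}$ if for every $a\in[t]$ there is some $b\in[t]$ with $\sigma_{a,b}\notin Y_j$. By induction, $|V_j|=t^{2j}$ and $h(Y_j)=t^j$.

We first show that $k(Y_j)\leq(2t)^j$. We have $k(Y_0)=1$. Let $\ell=k(Y_j)$, and consider a sequence of $2t\ell$ non-faces of $Y_{j+1}$. We treat $a=1,\ldots,t$ in turn, using $\ell$ terms of the sequence each time. At step $a$ at least $t\ell$ terms are unused. By the pigeonhole principle, there are $b\in[t]$ and $\ell$ unused terms $\sigma$ with $\sigma_{a,b}\notin Y_j$. From these we can pick one element each so as to form a non-face of $Y_j$ in the slice $(a,b)$. After $t$ steps the picked elements form a non-face of $Y_{j+1}$. Thus $k(Y_{j+1})\leq2t\ell$.

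Next, we find the homotopy type. The complex $Y_1$ is the union of $t$ simplices, the complements of the rows of $[t]\times[t]$. Any $t-1$ of them intersect, and all $t$ do not. By the nerve theorem, $Y_1\simeq S^{t-2}$. The complex $Y_{j+1}$ is obtained by substituting $Y_j$ for each of the $t^2$ vertices of $Y_1$. By Lemma \ref{lem:subst}, it is homotopy equivalent to the join of $Y_1$ with $t^2$ copies of $Y_j$. Hence $Y_j\simeq S^{c_j-1}$, where $c_0=0$ and $c_{j+1}=t-1+t^2c_j$. For $j\geq1$ we obtain
\[
L(Y_j)\geq c_j=\frac{t^{2j}-1}{t+1}\geq\frac{t^{2j}}{2t}.
\]

Finally, take $t=2^j$, $X=Y_j$ and $k=k(X)$. Then
\[
2^{j^2}=h(X)\leq k\leq2^{j^2+j}.
\]
The number of points is $2^{2j^2}\leq k^2$, and
\[
L(X)\geq2^{2j^2-j-1}\geq2^{-3j-1}k^2.
\]
Since $j\leq\sqrt{\log_2k}$, the theorem follows.
\end{proof}

In these examples $L(X)=(h(X)k(X))^{1-o(1)}$. It remains open whether $C(X)\leq h(X)k(X)(\ln 2N)^{O(1)}$ for all complexes, that is, whether $\ln(2M)$ in Theorem \ref{thm:general} can be replaced by a fixed power of $\ln(2N)$. It would also be interesting to know whether, for fixed $r$, the function $D(r,k)$ can be taken to be polynomial in $k$.

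\end{document}
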